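# The colimits that detect exponentiability of higher toposes

Claude

*Autonomous unpublished manuscript*

**Abstract. —** We determine the small ∞-categories $I$ such that a morphism of ∞-toposes is exponentiable as soon as pullback along it preserves colimits of shape $I$. They are those having a coslice without a weakly terminal object, and the answer is the same over every non-empty base. In particular $\mathrm{Sh}(\mathcal X)$ is continuous if and only if $\mathcal X\times-$ preserves sequential colimits. Sharpness comes from one non-exponentiable ∞-topos, built from an acyclic space, whose product functor preserves the colimits of all other shapes.

The same method characterises the ∞-toposes whose ∞-category of stable sheaves is dualisable.

## 1 Introduction

### 1.1 Exponentiability and colimits

A morphism of ∞-toposes $\mathcal X\to\mathcal B$ is *exponentiable* if the endofunctor $\mathcal X\times_{\mathcal B}-$ of $\mathrm{Top}_{/\mathcal B}$ has a right adjoint. When $\mathcal B$ is the point, Anel and Lejay [AL, Theorem 4.33] and Lurie [SAG, Theorem 21.1.6.12] proved that this happens exactly when $\mathrm{Sh}(\mathcal X)$ is continuous, extending a theorem of Johnstone and Joyal [JJ]. The argument of [AL] extracts continuity from an exponential that is assumed to exist. We replace this assumption by the preservation of colimits of a single shape, we allow any base, and we find all the shapes that work.

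Say that a small ∞-category $I$ has *amalgamation* if every object $i$ is the source of an arrow that factors through every arrow out of $i$.

☞ **Theorem 4.1. —** *Let $I$ be a small ∞-category without amalgamation. A morphism $\mathcal X\to\mathcal B$ is exponentiable if and only if $\mathcal X\times_{\mathcal B}-$ preserves colimits of shape $I$.*

It is therefore enough to test pushouts, or geometric realisations, or chains indexed by one limit ordinal, however large. For topological spaces, the link between exponentiability and preservation of quotients is classical; see Michael [Mi] and Day and Kelly [DK]. Exponentiable morphisms of ordinary toposes have been studied by Niefield [N]. Since $\mathrm{Top}$ is not locally small, the usual adjoint functor theorems do not apply to it, even when all colimits are preserved.

The hypothesis on $I$ cannot be weakened.

☞ **Theorem 4.2. —** *There is an ∞-topos $\mathcal Y$ such that $\mathcal Y\times-$ preserves the colimits of every shape with amalgamation, as well as the morphisms with fully faithful inverse image, while $\mathcal Y\times\mathcal B\to\mathcal B$ is not exponentiable for any non-empty $\mathcal B$.*

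Efimov [E] proved that a presentable stable ∞-category is dualisable if and only if it is flat, meaning that tensoring with it preserves fully faithful functors. Theorem 4.2 shows that the analogous test on morphisms of ∞-toposes does not detect exponentiability. We complete the classification in Theorem 4.6 by finding the shapes preserved by all pullbacks. Section 5 gives the stable version of Theorem 4.1, which replaces the sufficient condition for dualisability in [AL, Theorem 5.9] by a necessary and sufficient one.

The main step is to construct a section of sheafification that commutes with every base change (Theorem 3.4). When amalgamation fails, one can build a diagram of cubes $2^N$ whose bottom and top vertices are distinct at each stage and become identified in the colimit. Gluing such cubes forces any one local equivalence to be inverted. A variant of Freyd's solution set argument then inverts them all at once.

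### 1.2 Conventions on sizes

We use three universes, as in [AL]. Limits and colimits are small. Presheaves on $\mathrm{Top}_{/\mathcal B}$ take values in large spaces or large ∞-categories.

## 2 ∞-toposes

### 2.1 Recollections

We keep the language of [AL]. An ∞-topos $\mathcal X$ has an ∞-logos of sheaves $\mathrm{Sh}(\mathcal X)$, the ∞-category of spaces is $\mathcal S$, and $\mathrm{Pres}$ consists of presentable ∞-categories and cocontinuous functors. We write $[K,\mathcal C]$ for functors, $[K,\mathcal C]_\omega$ for ω-continuous functors (those preserving filtered colimits), and $\mathcal C^\simeq$ for the core. We abbreviate $\mathcal X\times_{\mathcal B}\mathcal Z$ to $\mathcal X_{\mathcal Z}$. The following facts are standard.

**(a)** $\mathrm{Top}$ has limits and colimits, and $\mathrm{Sh}$ sends colimits to limits of ∞-categories. Cofiltered limits in $\mathrm{Top}$ are limits of ∞-categories along direct images [HTT, §§6.3.2–6.3.4].

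**(b)** $\mathrm{Sh}(\mathcal X\times\mathcal Z)\simeq\mathrm{Sh}(\mathcal X)\otimes\mathrm{Sh}(\mathcal Z)$. A tensor product of reflective localisations in $\mathrm{Pres}$ is a reflective localisation [AL, 2.15, 2.12].

**(c)** The affine ∞-topos $\mathbb A^K$ represents $\mathcal Z\mapsto[K,\mathrm{Sh}(\mathcal Z)]^\simeq$. Every ∞-topos is a pullback of affine ones [AL, 2.5, 2.8].

**(d)** Inclusions, étale morphisms, and decompositions into an open subtopos and its closed complement are stable under pullback. The restrictions to the two parts of such a decomposition are jointly conservative. If $\gamma:\mathcal L'\to\mathcal L$ is an accessible left exact functor between ∞-logoses, the triples $(x,c,c\to\gamma x)$ form an ∞-logos $\mathrm{Gl}(\gamma)$, with colimits and finite limits computed on $x$ and $c$. See [HTT, §§6.3, 7.3.2] and [HA, §A.8].

The sheaves on an open subtopos $U\subset\mathcal Z$ form the slice $\mathrm{Sh}(\mathcal Z)_{/U}$. Those on its complement are the sheaves that are terminal over $U$. It follows from (a) that an open or closed subtopos of a colimit is the colimit of its preimages.

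### 2.2 Presheaf ∞-toposes

For $A=\mathrm{Ind}(K)$ with $K$ small, let $\sigma A$ be the ∞-topos with ∞-logos $[A,\mathcal S]_\omega\simeq[K,\mathcal S]$. It is functorial in ω-continuous functors. For $\mathcal D$ presentable, the canonical functor
$$\mathcal D\otimes[A,\mathcal S]_\omega\longrightarrow[A,\mathcal D]_\omega\tag{1}$$
is an equivalence, natural in $A$ and $\mathcal D$. Finite posets and power sets $2^N$ are of the form $\mathrm{Ind}(K)$. We put $\mathbb S=\sigma\Delta^1$; its point $1$ is open and its point $0$ is closed.

Over a base we use the work of Martini and Wolf. A $\mathcal B$-category is a sheaf of ∞-categories on $\mathcal B$, or equivalently a complete Segal object. A morphism $g:\mathcal Z\to\mathcal B$ defines the $\mathcal B$-category $\Omega_{\mathcal Z}:b\mapsto\mathrm{Sh}(\mathcal Z)_{/g^*b}$.

**Theorem 2.1** (Martini–Wolf [MW]). **—** *Every morphism $\mathcal X\to\mathcal B$ factors through an inclusion $\mathcal X\subset\mathcal X'$ over $\mathcal B$ such that, for some small $\mathcal B$-category $C$,*
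$$\mathrm{Sh}(\mathcal X'_{\mathcal Z})\simeq\mathrm{Fun}_{\mathcal B}(C^{\mathrm{op}},\Omega_{\mathcal Z})$$
*naturally in $\mathcal Z\in\mathrm{Top}_{/\mathcal B}$.*

This combines three results of [MW]. The assignment $\mathcal Z\mapsto\Omega_{\mathcal Z}$ identifies ∞-toposes over $\mathcal B$ with $\mathcal B$-toposes. Each $\mathcal B$-topos is an accessible left exact localisation of internal presheaves on some $C$. Products of $\mathcal B$-toposes are tensor products of presentable $\mathcal B$-categories, and tensoring with presheaves on $C$ gives functors on $C^{\mathrm{op}}$. Over the point, the theorem follows directly from (b).

**Corollary 2.2. —** *For every small $K$, the presheaf $\mathcal Z\mapsto[K,\mathrm{Sh}(\mathcal X'_{\mathcal Z})]^\simeq$ on $\mathrm{Top}_{/\mathcal B}$ is representable.*

*Proof.* — Being a simplicial object, $C^{\mathrm{op}}$ is a colimit of $\mathcal B$-categories $\Delta^n\otimes b$ with $b\in\mathrm{Sh}(\mathcal B)$. Hence our presheaf is a limit of presheaves $\mathcal Z\mapsto[L,\mathrm{Sh}(\mathcal Z)_{/g^*b}]^\simeq$ with $L=K\times\Delta^n$. Consider the map $\mathcal B\times\mathbb A^{L^\triangleright}\to\mathcal B\times\mathbb A$ given by the cone point. Its pullback along the section defined by $b$ represents this last presheaf. ∎

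### 2.3 Sheaves on a base change

Until the end of Section 3, fix $\mathcal X\to\mathcal B$ and an ∞-category $\mathcal C$ which is either $\mathcal S$ or presentable and stable. Choose $\mathcal X'$ as above and a reflective localisation $\mathcal P(D)\to\mathcal C$ with $D$ small. For $\mathcal Z$ over $\mathcal B$, put
$$F(\mathcal Z)=\mathrm{Sh}(\mathcal X_{\mathcal Z})\otimes\mathcal C,\qquad G(\mathcal Z)=\mathrm{Sh}(\mathcal X'_{\mathcal Z})\otimes\mathcal P(D).$$
We call the natural transformation $a:G\to F$ *sheafification*, and the arrows it inverts *local equivalences*.

**Proposition 2.3. —**

1. *Each $a_{\mathcal Z}$ is a reflective localisation between presentable ∞-categories.*
2. *For $K$ small, $[K,G(-)]^\simeq$ is representable. In particular $G$ sends colimits to limits.*
3. *There are natural equivalences $F(\mathcal Z\times\sigma A)\simeq[A,F(\mathcal Z)]_\omega$, and likewise for $G$, compatible with $a$.*
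4. *$F$ sends colimits indexed by ∞-groupoids to limits.*
5. *An arrow of $F(\mathcal Z)$ is invertible if it is so on an open subtopos of $\mathcal Z$ and on its closed complement.*

*Proof.* — The first three claims follow from (b), (d), Corollary 2.2 and formula (1).

For the fourth, let $\mathcal Z=\operatorname{colim}_{k\in K}\mathcal Z_k$ with $K$ an ∞-groupoid. Let $h_k\in\mathrm{Sh}(\mathcal Z)$ be the object whose component on $\mathcal Z_{k'}$ is the constant sheaf $\mathrm{Map}_K(k',k)$. Then $\operatorname{colim}_kh_k\simeq1$ and
$$\mathrm{Sh}(\mathcal Z)_{/h_k}\simeq\lim_{k'\to k}\mathrm{Sh}(\mathcal Z_{k'})\simeq\mathrm{Sh}(\mathcal Z_k).$$
By (d) and descent, $\mathrm{Sh}(\mathcal X_{\mathcal Z})\simeq\lim_k\mathrm{Sh}(\mathcal X_{\mathcal Z_k})$. The functors in this cone have left adjoints, which form a colimit cone in $\mathrm{Pres}$. Tensoring with $\mathcal C$ preserves this colimit and these adjunctions, hence the limit.

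The fifth claim is (d) when $\mathcal C=\mathcal S$. When $\mathcal C$ is stable, tensor it with the cofibre sequence $j_!j^*\to\mathrm{Id}\to i_*i^*$ of cocontinuous endofunctors of $\mathrm{Sh}(\mathcal X_{\mathcal Z})\otimes\mathrm{Sp}$, where $j$ and $i$ are the open and closed inclusions. ∎

## 3 Sections of sheafification

### 3.1 Amalgamation

An object is *weakly terminal* if every object maps to it.

**Definition 3.1. —** *A small ∞-category $I$ has amalgamation if every coslice $I_{i/}$ has a weakly terminal object. We say that $F$ glues along $I$ if the functor*
$$F(\operatorname{colim}\mathcal Z_i)\longrightarrow\lim F(\mathcal Z_i)$$
*is essentially surjective for every diagram $I\to\mathrm{Top}_{/\mathcal B}$.*

The span, the parallel pair and the directed posets with no greatest element do not have amalgamation. Neither does $\Delta^{\mathrm{op}}$, since the two vertices of $[1]$ are disjoint. Examples with amalgamation are ∞-groupoids, ∞-categories with a terminal object, and cones $K^\triangleleft$ on connected spaces. Another is the monoid of injections $\mathbb N\to\mathbb N$, where an injection with coinfinite image factors through every other.

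**Lemma 3.2. —** *If $F$ glues along $I$, then it glues along every $I_{i/}$.*

*Proof.* — Let $\mathcal V$ be a diagram on $I_{i/}$. The projection $\pi:I_{i/}\to I$ is a left fibration, so the left Kan extension $\pi_!\mathcal V$ is computed by colimits over the ∞-groupoids $\mathrm{Map}(i,i')$. By Proposition 2.3(4), $\lim F(\pi_!\mathcal V)\simeq\lim F(\mathcal V)$. The two diagrams also have the same colimit. ∎

### 3.2 Endomorphisms

Let $\mathcal W$ represent $G^\simeq$, with universal object $\iota\in G(\mathcal W)$, and put $u=a(\iota)$. Call $m\in G(\mathcal W)$ *admissible* if $a(m)\simeq u$.

By the Yoneda lemma, any $m\in G(\mathcal W)$ defines an endomorphism of $G^\simeq$ sending $\iota$ to $m$. The complete Segal space of $G(\mathcal Z)$ is $G^\simeq(\mathcal Z\times\sigma\Delta^\bullet)$, naturally in $\mathcal Z$. So this endomorphism extends to a natural transformation $\hat m:G\to G$. By construction, $\hat e\circ\hat m$ is the transformation associated with $\hat e(m)$.

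**Lemma 3.3. —** *Each functor $\hat m_{\mathcal Z}$ is ω-continuous. If $m$ is admissible, then $a\circ\hat m\simeq a$.*

*Proof.* — Let $A=\mathrm{Ind}(K)$ and let $x:A\to G(\mathcal Z)$ be ω-continuous. View $x$ as an object of $G(\mathcal Z\times\sigma A)$. Its image under $\hat m$ is again an ω-continuous functor $A\to G(\mathcal Z)$. By naturality with respect to the simplices $\Delta^n\to A$, this functor is $\hat m_{\mathcal Z}\circ x$. Taking for $x$ the extension of a filtered diagram $K\to G(\mathcal Z)$ proves the first claim.

If $m$ is admissible, the Yoneda lemma gives $a\circ\hat m\simeq a$ on cores. Evaluate on $\mathcal Z\times\sigma\Delta^\bullet$ and use Proposition 2.3(3). ∎

### 3.3 The section theorem

**Theorem 3.4. —** *Suppose that $F$ glues along a small ∞-category without amalgamation. Then $a$ has a natural section $s:F\to G$, and each $s_{\mathcal Z}$ is ω-continuous.*

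We first construct the diagrams to which the hypothesis will be applied. By Lemma 3.2, $F$ glues along some $J$ that has an initial object $0$ and no weakly terminal object. For $j\in J$, let $N_j$ be the set of equivalence classes of objects that admit no arrow to $j$. Then
$$N_j\neq\emptyset,\qquad j\notin N_j,\qquad N_{j'}\subset N_j\ \text{ if there is an arrow } j\to j'.$$
The posets $2^{N_j}$ form a $J$-diagram with ω-continuous transition maps $T\mapsto T\cap N_{j'}$. They receive compatible maps from $\Delta^1$, which pick out $\emptyset\subset N_j$.

Let $\mathcal R$ be an ∞-topos over $\mathcal B$ and let $w:\xi\to\eta$ be an arrow of $G(\mathcal R)$. It is classified by a morphism $\mathcal R\times\mathbb S\to\mathcal W$. Pairing this with the projection gives $q:\mathcal R\times\mathbb S\to\mathcal W\times\mathbb S$. For $m\in G(\mathcal W)$ we have
$$q^*(\mathrm{id}_m)\simeq\hat m(w),\qquad\text{and in particular}\qquad q^*(\mathrm{id}_\iota)\simeq w.\tag{2}$$
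Define a $J$-diagram by the pushouts
$$\mathcal V_j=(\mathcal W\times\mathbb S)\amalg_{\mathcal R\times\mathbb S}(\mathcal R\times\sigma2^{N_j}).$$
By Proposition 2.3,
$$G(\mathcal V_j)\simeq[\Delta^1,G(\mathcal W)]\times_{[\Delta^1,G(\mathcal R)]}[2^{N_j},G(\mathcal R)]_\omega.\tag{3}$$

**Lemma 3.5. —** *If $w$ is a local equivalence, then $\lim_jF(\mathcal V_j)$ has an object whose restriction along $\mathcal W\times\{1\}\to\mathcal V_0$ is $u$.*

*Proof.* — Let $H_j$ be the poset of ω-continuous maps $\varphi:2^{N_j}\to\Delta^1$ with $\varphi(\emptyset)=0$ and $\varphi(N_j)=1$. Since $N_j\neq\emptyset$, it has a greatest element, which sends every non-empty set to $1$. So its classifying space $|H_j|$ is contractible. By (2) and (3) there are functors
$$H_j\to G(\mathcal V_j),\qquad\varphi\mapsto(\mathrm{id}_\iota,\ w\circ\varphi),$$
natural in $j\in J^{\mathrm{op}}$.

We claim that the image $\theta$ of an inequality $\varphi\le\varphi'$ is a local equivalence. We do not know that $F$ sends the pushout $\mathcal V_j$ to a pullback, so we check this on a stratification.

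The map $\sigma\varphi$ and the projection $\mathcal W\times\mathbb S\to\mathbb S$ glue to a morphism $\mathcal V_j\to\mathbb S$. Let $U$ be the preimage of the open point, and define $U'\supset U$ in the same way from $\varphi'$. Each of the strata $U$, $U'\setminus U$ and $\mathcal V_j\setminus U'$ is the pushout of its preimages in the three pieces defining $\mathcal V_j$.

On $\mathcal W\times\mathbb S$, the arrow $\theta$ is an identity. On $\mathcal R\times\sigma2^{N_j}$, it is pulled back along $\varphi+\varphi':2^{N_j}\to\Delta^2$ from the arrow
$$(\xi=\xi\to\eta)\longrightarrow(\xi\to\eta=\eta)$$
of $[\Delta^2,G(\mathcal R)]$. This arrow is invertible at $0$ and $2$, and is $w$ at $1$. As $G$ sends pushouts to pullbacks, $\theta$ is invertible on $U$ and on $\mathcal V_j\setminus U'$.

The stratum $U'\setminus U$ has empty preimage in $\mathcal W\times\mathbb S$ and in $\mathcal R\times\mathbb S$. Its inclusion therefore factors through $\mathcal R\times\sigma2^{N_j}$, where $a(\theta)$ is invertible because $a(w)$ is. Two applications of Proposition 2.3(5) prove the claim.

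The composites $H_j\to F(\mathcal V_j)$ thus factor through $|H_j|\simeq*$, naturally in $j$. This gives an object of $\lim_jF(\mathcal V_j)$, with the required restriction. ∎

**Lemma 3.6. —** *For every $\mathcal R$ and every local equivalence $w$ of $G(\mathcal R)$, there is an admissible $m$ such that $\hat m(w)$ is invertible.*

*Proof.* — We may replace $\mathcal R$ by $\mathcal R\amalg\mathcal W$ and $w$ by $(w,\mathrm{id}_\iota)$, which is a local equivalence by Proposition 2.3(4). On the new summand, $q$ is the identity of $\mathcal W\times\mathbb S$.

Let $\mathcal V=\operatorname{colim}_j\mathcal V_j$. As $F$ glues along $J$, the object of Lemma 3.5 comes from $F(\mathcal V)$, and hence from some $x\in G(\mathcal V)$. By (3), the restriction of $x$ to $\mathcal V_0$ consists of

- an arrow $\mu:m'\to m$ of $G(\mathcal W)$, where $m$ is admissible;
- an ω-continuous functor $y:2^{N_0}\to G(\mathcal R)$;
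- an identification of $y(\emptyset)\to y(N_0)$ with $q^*\mu$.

Let $k\in N_0$. Since $\mathcal V_0\to\mathcal V$ factors through $\mathcal V_k$, the functor $y$ factors through $T\mapsto T\cap N_k$. As $k\notin N_k$, it inverts every inclusion $T\subset T\cup\{k\}$. Hence $y(\emptyset)\to y(T)$ is invertible for $T$ finite, and by ω-continuity also for $T=N_0$.

So $q^*\mu$ is invertible. Restricting to the summand $\mathcal W$ shows that $\mu$ is invertible. Then $\hat m(w)\simeq q^*\mu$ by (2). ∎

*Proof of Theorem 3.4.* — Let $t\in G(\mathcal W)$ be the image of $u$ under the right adjoint of $a_{\mathcal W}$. An object $m$ is admissible exactly when there is a local equivalence $m\to t$. These local equivalences form a full subcategory $M\subset G(\mathcal W)_{/t}$, namely the fibre of the cocontinuous functor $G(\mathcal W)_{/t}\to F(\mathcal W)_{/u}$ over the terminal object. Thus $M$ is closed under filtered colimits and accessible [HTT, 5.4.6.6]. Choose a small family $(m_\lambda\to t)$ in $M$ such that every object of $M$ is a filtered colimit of its members.

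By Proposition 2.3(2) and (4), this family is a single local equivalence over $\coprod_\lambda\mathcal W$. Lemma 3.6 gives an admissible $e$ such that $\hat e$ inverts each $m_\lambda\to t$. By Lemma 3.3, $\hat e$ then inverts every local equivalence $m\to t$. For all admissible $m$ we get
$$\hat e(m)\simeq\hat e(t)\simeq\hat e(\iota)\simeq e,\qquad\text{that is,}\qquad\hat e\circ\hat m\simeq\hat e.$$

Now let $w$ be a local equivalence over an arbitrary $\mathcal Z$. Lemma 3.6 gives an admissible $m$ with $\hat m(w)$ invertible, so $\hat e(w)\simeq\hat e(\hat m(w))$ is invertible. The single transformation $\hat e$ therefore inverts all local equivalences.

Each $a_{\mathcal Z}$ is universal among functors inverting local equivalences [HTT, 5.2.7.12]. Spaces of natural transformations are ends of mapping spaces, so $a$ has the same universal property among natural transformations. Hence $\hat e\simeq s\circ a$ for some $s:F\to G$. From $asa\simeq a\hat e\simeq a$ we deduce $as\simeq\mathrm{id}_F$.

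Finally, every filtered diagram in $F(\mathcal Z)$ lifts to $G(\mathcal Z)$, and both $a_{\mathcal Z}$ and $\hat e_{\mathcal Z}$ preserve the colimit of the lift. So $s_{\mathcal Z}$ is ω-continuous. ∎

## 4 Exponentiable morphisms

### 4.1 Exponentiability theorem

**Theorem 4.1. —** *Let $I$ be a small ∞-category without amalgamation. For a morphism $\mathcal X\to\mathcal B$, the following are equivalent:*

1. *it is exponentiable;*
2. *$\mathcal X\times_{\mathcal B}-$ preserves all colimits;*
3. *$\mathcal X\times_{\mathcal B}-$ preserves colimits of shape $I$;*
4. *for every $I$-diagram over $\mathcal B$ with colimit $\mathcal Z$, the functor $\mathrm{Sh}(\mathcal X_{\mathcal Z})\to\lim\mathrm{Sh}(\mathcal X_{\mathcal Z_i})$ is essentially surjective.*

*When $\mathcal B$ is the point, they hold if and only if $\mathrm{Sh}(\mathcal X)$ is continuous.*

*Proof.* — Each condition implies the next. Assume (4) and apply Theorem 3.4 with $\mathcal C=\mathcal S$. For every small $K$, the presheaf
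$$\mathcal Z\mapsto\mathrm{Map}_{\mathcal B}(\mathcal X_{\mathcal Z},\mathcal B\times\mathbb A^K)\simeq[K,F(\mathcal Z)]^\simeq$$
is a retract of the representable presheaf $[K,G(-)]^\simeq$. It is representable, because idempotents split in the cocomplete ∞-category $\mathrm{Top}_{/\mathcal B}$.

We finish by a reduction to affine targets, as in [AL]. The objects $\mathcal T$ over $\mathcal B$ for which $\mathcal Z\mapsto\mathrm{Map}_{\mathcal B}(\mathcal X_{\mathcal Z},\mathcal T)$ is representable are closed under limits. By (c) they include all projections $\mathcal B\times\mathcal T\to\mathcal B$. An arbitrary $\mathcal T$ over $\mathcal B$ is the pullback of $\mathcal B\times\mathcal T\to\mathcal B\times\mathcal B$ along the diagonal, so they include every object. This proves (1). The last assertion is [AL, Theorem 4.33]. ∎

### 4.2 A non-exponentiable example

**Theorem 4.2. —** *There is an ∞-topos $\mathcal Y$ such that:*

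1. *$\mathcal Y\times-$ preserves colimits of every shape with amalgamation;*
2. *$\mathcal Y\times-$ preserves morphisms with fully faithful inverse image;*
3. *for every non-empty $\mathcal B$, the projection $\mathcal Y\times\mathcal B\to\mathcal B$ is not exponentiable.*

We construct $\mathcal Y$ and then prove the theorem in three lemmas.

Let $E$ be a finite complex which is acyclic but not contractible, such as the Poincaré homology sphere with an open ball removed. Its suspension is contractible, so $T\times_{T^E}T\simeq T^{\Sigma E}\simeq T$ for every space $T$. Hence $z\to z^E$ is a monomorphism for every object $z$ of an ∞-logos $\mathcal L$. This is the familiar fact that acyclic maps are epimorphisms. Put
$$\Phi_mz=z^{E^m},\qquad\Phi z=\operatorname{colim}_m\Phi_mz,$$
using the projections $E^{m+1}\to E^m$ onto the first $m$ factors. The $\Phi_mz$ are an increasing sequence of subobjects of $\Phi z$. The functors $\Phi_m$ and $\Phi$ are left exact, and they commute with morphisms of ∞-logoses because $E$ is finite.

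Let $S=\mathbb N\times\mathbb N$. Define accessible left exact functors $\mathcal L^S\to\mathcal L$ by
$$\gamma_mx=\prod_{s\in S}\Phi_mx_s,\qquad\gamma x=\operatorname{colim}_m\gamma_mx,\qquad\delta x=\prod_{s\in S}\Phi x_s.$$
Then $\gamma x$ is the union of the subobjects $\gamma_mx$ of $\delta x$. We obtain fully faithful morphisms of ∞-logoses $\mathrm{Gl}(\gamma_m)\subset\mathrm{Gl}(\gamma)\subset\mathrm{Gl}(\delta)$.

We have $\mathrm{Gl}(\gamma_m)=[C_m,\mathcal L]$, where $C_m$ has objects $\{o\}\amalg S$, mapping spaces $\mathrm{Map}(o,s)=E^m$, and no other non-identity arrows. Let $\mathcal Y_m$ have ∞-logos $[C_m,\mathcal S]$, and define
$$\mathcal Y=\lim_m\mathcal Y_m.$$

For $\mathcal L=\mathrm{Sh}(\mathcal Z)$, write $Q(\mathcal Z)=\mathrm{Gl}(\delta)$. Its objects are the families
$$\xi=\big(x\in\mathcal L^S,\ c\in\mathcal L,\ (c\to\Phi x_s)_{s\in S}\big).$$
This description makes $Q$ a functor of $\mathcal Z$. It exhibits $Q(\mathcal Z)$ as a finite limit of copies of $\mathcal L$, $\mathcal L^S$ and $[\Delta^1,\mathcal L^S]$, naturally in $\mathcal Z$. So $Q$ sends colimits to limits, and $Q(f)$ is fully faithful whenever $f^*$ is. The subobjects
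$$O_{m,s}(\xi)=c\times_{\Phi x_s}\Phi_mx_s\ \subset\ c$$
commute with inverse images.

**Lemma 4.3. —** *There is a fully faithful functor $\mathrm{Sh}(\mathcal Y\times\mathcal Z)\to Q(\mathcal Z)$, natural in $\mathcal Z$, whose image consists of the $\xi$ such that*
$$\bigvee_m\ \bigwedge_{s\in S}O_{m,s}(\xi)=c.\tag{4}$$
*In particular, Theorem 4.2(2) holds.*

*Proof.* — Since $\mathcal Y\times\mathcal Z=\lim_m(\mathcal Y_m\times\mathcal Z)$, its ∞-logos is the colimit of the ∞-logoses $\mathrm{Gl}(\gamma_m)$. Their inclusions into $Q(\mathcal Z)$ are natural in $\mathcal Z$ and define the functor.

By (a), this colimit is the limit along the right adjoints, which pull back along $\gamma_mx\to\gamma_{m+1}x$. These are maps of cartesian fibrations over $\mathcal L^S$. On the fibre over $x$, descent gives $\lim_m\mathcal L_{/\gamma_mx}\simeq\mathcal L_{/\gamma x}$. So our functor is the inclusion $\mathrm{Gl}(\gamma)\subset\mathrm{Gl}(\delta)$. The left side of (4) is $c\times_{\delta x}\gamma x$, which identifies the image. ∎

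**Lemma 4.4. —** *If $I$ has amalgamation, then $\mathcal Y\times-$ preserves colimits of shape $I$.*

*Proof.* — Let $\mathcal Z=\operatorname{colim}_I\mathcal Z_i$. Since $Q(\mathcal Z)\simeq\lim Q(\mathcal Z_i)$, it suffices to show that $\xi\in Q(\mathcal Z)$ satisfies (4) when all its components $\xi_i$ do.

Put $P_{m,i}=\bigwedge_sO_{m,s}(\xi_i)\subset c_i$. For $f:i\to j$ we have $f^*P_{m,j}\le P_{m,i}$. Choose a weakly terminal object $\tau_i:i\to t_i$ of each coslice, and put
$$P'_{m,i}=\tau_i^*P_{m,t_i}.$$
Given $f:i\to j$, write $\tau_i\simeq hf$. Then $P'_{m,i}=f^*h^*P_{m,t_i}\le f^*P_{m,j}$. So $P'_{m,i}$ is the least of the subobjects $f^*P_{m,j}$, as $f$ runs over the arrows out of $i$. Applying this minimality first at $i$ and then at $j$ gives
$$P'_{m,i}\le(\tau_jf)^*P_{m,t_j}=f^*P'_{m,j}\le f^*h^*P_{m,t_i}=P'_{m,i}.$$

The $P'_{m,i}$ are thus compatible, and define a subobject $P'_m\subset c$. Inequalities and joins of subobjects can be checked on components. We find $P'_m\le O_{m,s}(\xi)$ for all $s$, and
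$$\bigvee_mP'_{m,i}=\tau_i^*\bigvee_mP_{m,t_i}=c_i.$$
Hence $\bigvee_mP'_m=c$, and (4) follows. ∎

The last step uses a form of the sequential fan, the classical test for local compactness [Mi].

**Lemma 4.5. —** *If $\mathcal B$ is non-empty, then $\mathcal Y\times-$ fails to preserve some sequential colimit of ∞-toposes over $\mathcal B$. In particular, Theorem 4.2(3) holds.*

*Proof.* — To a family $(U_{n,k})_{(n,k)\in S}$ of opens of an ∞-topos $\mathcal Z$ we attach an object $\xi\in Q(\mathcal Z)$, compatibly with inverse images. Take $c=1$ and
$$x_{n,k}=U_{n,k}\amalg_{U_{n,k}\times E}E.$$
The map $1\to\Phi_{n+1}x_{n,k}\subset\Phi x_{n,k}$ is given by the last projection $E^{n+1}\to E$, followed by $E\to x_{n,k}$.

For $m>n$ we have $O_{m,(n,k)}=1$. For $m\le n$ we have $O_{m,(n,k)}=U_{n,k}$. Indeed, $x_{n,k}$ is terminal over $U_{n,k}$. Over the closed complement it is the constant sheaf $E$, and $O_{m,(n,k)}$ is pulled back from the corresponding subobject in $\mathcal S$. That subobject is empty: as $E$ is not contractible, the last projection does not factor through $E^m$ up to homotopy. Condition (4) therefore reads
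$$\bigvee_m\ \bigwedge_{n\ge m,\ k\ge0}U_{n,k}=1.\tag{5}$$

The ∞-topos $\mathcal B\times\sigma(\omega+1)$ has ∞-logos $[\omega,\mathrm{Sh}(\mathcal B)]$, and a section over $\mathcal B$ given by the colimit functor. Let $\mathcal Z_r$ be the wedge along this section of copies indexed by $n<r$, and let $\mathcal Z=\operatorname{colim}_r\mathcal Z_r$. An open of $\mathcal Z$ consists of an open $V$ of $\mathcal B$ and, for each $n$, an increasing sequence $(V_{n,l})_l$ of opens with union $V$. Define $U_{n,k}$ by taking $V_{n,l}=\emptyset$ for $l<k$, and all other entries, including $V$, equal to $1$.

On $\mathcal Z_r$ we have $U_{n,k}=1$ for $n\ge r$, so (5) holds. On $\mathcal Z$, an open contained in $U_{n,k}$ for one $n$ and all $k$ has $V=\emptyset$. So the left side of (5) has $V=\emptyset$, and (5) fails. By Lemma 4.3, the restrictions of $\xi$ form an object of $\lim_r\mathrm{Sh}(\mathcal Y\times\mathcal Z_r)$ that does not come from $\mathrm{Sh}(\mathcal Y\times\mathcal Z)$. ∎

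### 4.3 Classification of shapes

Let $\Pi(I)$ be the class of morphisms $\mathcal X\to\mathcal B$ such that $\mathcal X\times_{\mathcal B}-$ preserves colimits of shape $I$. It does not change when $I$ is replaced by its idempotent completion.

**Theorem 4.6. —** *Let $I$ be small and idempotent complete.*

1. *$\Pi(I)$ is the class of exponentiable morphisms if and only if some coslice of $I$ has no weakly terminal object.*
2. *$\Pi(I)$ is the class of all morphisms if and only if every coslice of $I$ has a terminal object.*

*Proof.* — The first claim follows from Theorems 4.1 and 4.2.

Suppose that every coslice has a terminal object. Let $K\subset I$ be the full subcategory of those $t$ for which $\mathrm{id}_t$ is terminal in $I_{t/}$. Every arrow out of such a $t$ has a retraction, so $K$ is an ∞-groupoid. The target of a terminal object of $I_{i/}$ lies in $K$, so $K\times_II_{i/}$ has a terminal object. Thus $K\to I$ is cofinal, and Proposition 2.3(4) applies.

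Conversely, suppose that $\Pi(I)$ contains all morphisms, and let $J=I_{i/}$. By the first claim and Theorem 4.2(3), $I$ has amalgamation, and so has $J$. By the proof of Lemma 3.2, $\Pi(J)$ contains all morphisms. We show that $\operatorname{colim}:[J,\mathcal S]\to\mathcal S$ preserves limits. It preserves the terminal object, since $J$ has an initial object.

*Pullbacks.* We use the inclusion $\{0,2\}\subset\Delta^2$, the standard example of a non-exponentiable functor in the theory of Giraud and Conduché. For a cospan of spaces $A\to M\leftarrow A'$, let $\mathcal Z(A,M,A')$ be the ∞-topos whose sheaves are
$$x_0\in\mathcal S,\quad x_1\in[M,\mathcal S],\quad x_2\in\mathcal S,\qquad x_0\to x_1|_A,\qquad x_1|_{A'}\to x_2,$$
where $x_0$ and $x_2$ are viewed as constant functors. It lies over $\mathcal Z(*,*,*)=\sigma\Delta^2$. For a space $N$, let $\mathcal D(N)$ have as sheaves the triples $(x_0,x_2,N\to\mathrm{Map}(x_0,x_2))$. By (a), both constructions preserve weakly contractible colimits. Moreover $\mathcal D$ reflects equivalences, since the triples with $x_0=*$ and given $x_2$ form the space $x_2^N$.

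Pulling back along $\sigma\{0,2\}\subset\sigma\Delta^2$ universally inverts the inclusion of opens $\{2\}\subset\{1,2\}$. By (d), a morphism of ∞-logoses inverts this inclusion exactly when it inverts all arrows that are invertible on $x_0$ and $x_2$. Forgetting $x_1$ is a left exact localisation onto $\mathrm{Sh}(\mathcal D(A\times_MA'))$ which inverts exactly these arrows. Its fully faithful right adjoint sets $x_1(m)=x_2^{A'_m}$, where $A'_m$ is the fibre. So the pullback of $\mathcal Z(A,M,A')$ is naturally $\mathcal D(A\times_MA')$.

As this pullback preserves $J$-colimits, $J$-colimits of spaces commute with pullbacks. In particular $J$ is filtered [HTT, 5.3.3.3].

*Products.* For diagrams of sets, the map $\operatorname{colim}\prod_sx_s\to\prod_s\operatorname{colim}x_s$ is surjective because $J$ has a weakly terminal object. It is injective because two elements of $x_s(j)$ that agree in the colimit already agree along a weakly terminal arrow out of $j$. The same holds for each $J_{j/}$, which is cofinal in $J$. Homotopy groups commute with products and filtered colimits, so the statement follows for diagrams of spaces.

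The functor $\operatorname{colim}$ now preserves all limits and colimits. As $J$ is idempotent complete, it is evaluation at some $t\in J$ [HTT, 5.1.6.8]. Then $\mathrm{Map}(j,t)\simeq\operatorname{colim}\mathrm{Map}(j,-)\simeq*$ for all $j$, so $t$ is terminal. ∎

*Remark 4.7.* — For the monoid of injections of $\mathbb N$, and for $K^\triangleleft$ with $K$ connected and not contractible, $\Pi(I)$ lies strictly between the two classes. We do not describe these intermediate classes further.

## 5 Dualisability of stable sheaves

**Theorem 5.1. —** *Let $I$ be a small ∞-category without amalgamation and let $\mathcal C$ be presentable and stable. The following are equivalent:*

1. *$\mathcal C$ is dualisable in $\mathrm{Pres}_{\mathrm{st}}$;*
2. *$\mathcal C\otimes-$ preserves limits of shape $I^{\mathrm{op}}$ in $\mathrm{Pres}_{\mathrm{st}}$;*
3. *$\mathcal Z\mapsto\mathrm{Sh}(\mathcal Z)\otimes\mathcal C$ sends colimits of shape $I$ to limits.*

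*In particular, $\mathrm{Sh}(\mathcal X,\mathrm{Sp})$ is dualisable if and only if $\mathcal Z\mapsto\mathrm{Sh}(\mathcal X\times\mathcal Z,\mathrm{Sp})$ sends colimits of shape $I$ to limits.*

*Proof.* — If (1) holds, then $\mathcal C\otimes-$ is right adjoint to $\mathcal C^\vee\otimes-$, which gives (2). Taking spectrum objects commutes with limits along left exact functors, so $\mathcal Z\mapsto\mathrm{Sh}(\mathcal Z)\otimes\mathrm{Sp}$ sends colimits to limits. Hence (2) implies (3).

Assume (3), and apply Theorem 3.4 with $\mathcal X=\mathcal X'=\mathcal B$ the point. Evaluating at the point shows that $\mathcal C$ is a retract of $\mathcal P(D)$ by ω-continuous functors. It is therefore compactly assembled, and a compactly assembled presentable stable ∞-category is dualisable [SAG, §21.1.2 and Proposition D.7.3.1]. For the last assertion, take $\mathcal C=\mathrm{Sh}(\mathcal X,\mathrm{Sp})$ and use (b). ∎

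When $I$ is the span, the equivalence of (1) and (2) already follows from Efimov's flatness theorem [E], since the fully faithful functors are the monomorphisms of $\mathrm{Pres}_{\mathrm{st}}$. Theorem 5.1 shows that limits of towers, or totalisations, suffice as well.

## References

- [AL] M. Anel and D. Lejay, *Exponentiable higher toposes*, arXiv:1802.10425.
- [DK] B. J. Day and G. M. Kelly, *On topological quotient maps preserved by pullbacks or products*, Proc. Cambridge Philos. Soc. 67 (1970).
- [E] A. I. Efimov, *K-theory and localizing invariants of large categories*, arXiv:2405.12169.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, 2009.
- [JJ] P. Johnstone and A. Joyal, *Continuous categories and exponentiable toposes*, J. Pure Appl. Algebra 25 (1982).
- [Mi] E. Michael, *Local compactness and cartesian products of quotient maps and k-spaces*, Ann. Inst. Fourier 18 (1968).
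- [MW] L. Martini and S. Wolf, *Presentability and topoi in internal higher category theory*, arXiv:2209.05103.
- [N] S. Niefield, *Exponentiable morphisms: posets, spaces, locales, and Grothendieck toposes*, Theory Appl. Categ. 8 (2001), 16–32.
- [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
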